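\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\newcommand{\nmax}{n_{\max}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\begin{document}

\title{Equal-area rule for driven-dissipative Rydberg gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove which phase a driven-dissipative Rydberg lattice gas selects when its mean-field equations are bistable. For interactions of finite range, in any spatial dimension, all steady states of the infinite system approach the branch given by an equal-area rule as the coordination number grows. The proof covers a neighborhood of the critical point for arbitrary drive, decay, and dephasing. At strong dephasing it covers every point where the interaction shift stays below the detuning. We obtain the limiting first-order transition line in closed form, and we show that the trace-norm variational method for product states selects the wrong phase on an open set of parameters.
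\end{abstract}

\maketitle

\section{Introduction}

Laser-driven Rydberg gases combine strong interactions with radiative decay, which makes them a standard setting for phase transitions far from equilibrium \cite{Lee,Carr,Malossi,Marcuzzi}. Their mean-field equations have both a dilute and a dense stable solution in a whole region of parameters, and no thermodynamic principle decides between the two. Here, we derive a selection rule from the quantum master equation.

Weimer addressed this question by minimizing the trace norm of the residual dynamics \cite{WeimerPRL,WeimerPRA}. He found a first-order transition and argued, from the behavior at large coordination number $z$, that there is no bistable phase in finite dimensions. Field theory, tensor networks, cluster methods, and variational nucleation theory support this picture \cite{Maghrebi,Kshetrimayum,Jin,Kazemi}. However, estimates of the critical point differ considerably \cite{Jin}, and bistability has been argued to survive in related models \cite{Landa}. None of these approximations comes with an error bound. An exact solution exists for all-to-all interactions \cite{Roberts,Noachtar}, where droplets cannot form and a simple Maxwell construction was found to fail \cite{Roberts}. We know of no proof of phase selection for this model with interactions of finite range.

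In this article, we give such a proof for large finite range. Volume and time go to infinity before $z$ does, so that arbitrarily rare nucleation events are included. We first show that a mean-field phase whose droplets grow in any surroundings determines all quantum steady states. We then construct a free energy for the nonlocal Bloch equations, which identifies that phase. Finally, we compute the transition line and compare it with the variational prediction.

The result is a nonequilibrium quantum counterpart of the Lebowitz-Penrose theorem \cite{LP}. Its closest precursors are block constructions for classical particle systems \cite{DN}, the equal-area criterion for scalar nonlocal fronts \cite{EM}, and the domain-wall analysis of driven bosons in Ref.~\cite{FossFeig}. In our case, there is no underlying classical Markov process, and the mean-field dynamics has no comparison principle.

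\section{Rydberg gases with finite-range interactions}

We consider two-level atoms on $\mathbb{Z}^d$, $d\ge1$, with $\hbar=1$. Observables evolve under $T_t=e^{t\LL}$, where
\begin{align}
\LL A&=i[H,A]+\sum_c\Big(c^\dagger Ac-\tfrac12\{c^\dagger c,A\}\Big),\\
H&=\sum_i\Big(\frac{\Omega}{2}\sigma_i^x-\Delta\hat n_i\Big)+\sum_{i<j}V_{ij}\hat n_i\hat n_j .
\end{align}
Here, $\hat n_i=(1+\sigma_i^z)/2$, and the jump operators $c$ are $\sqrt\gamma\,\sigma_i^-$ and $\sqrt{2\kappa}\,\hat n_i$. The interaction has integer range $R$,
\begin{equation}
V_{ij}=U\,\frac{K((i-j)/R)}{\sum_{l\neq0}K(l/R)} .
\end{equation}
The kernel $K\ge0$ is even, Riemann integrable, positive near the origin, and supported in the unit ball, with $\int K=1$. If $K$ is constant on the ball, each atom has $z\sim R^d$ neighbors with coupling $U/z$. We assume $\Omega,\gamma,U>0$ and $\kappa\ge0$, and we write $\Gamma=\gamma/2+\kappa$. The choice $\Delta=U/2$ gives the dissipative transverse-field Ising model.

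On the infinite lattice, $T_t$ is a strongly continuous semigroup of unital completely positive maps obeying a Lieb-Robinson bound \cite{NVZ}. This bound makes the finite-volume evolutions of a local operator converge in the graph norm of $\LL$, so the local operators form a core. A steady state is a state $\omega$ with $\omega\circ T_t=\omega$. This includes all thermodynamic limits of finite-volume steady states, for any boundary conditions.

The mean-field equations for the profile $u(r)=(x,y,n)$ of $\hat u=(\sigma^x/2,\sigma^y/2,\hat n)$ at $r=i/R$ are
\begin{equation}
\begin{aligned}
\dot x&=-\Gamma x+\delta y,\qquad \dot n=\Omega y-\gamma n,\\
\dot y&=-\Gamma y-\delta x+\Omega(\tfrac12-n),
\end{aligned}
\label{eq:bloch}
\end{equation}
with the shifted detuning $\delta=\Delta-UK*n$. They define a flow $S_t$ on the set $\mathcal X$ of measurable profiles with values in the Bloch ball. We give $\mathcal X$ the weak$^*$ topology, in which it is compact.

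For given $\delta$, Eqs.~(\ref{eq:bloch}) are linear and contract at rate $\gamma_0=\min(\gamma,\Gamma)$. If $u_*$ is the stationary Bloch vector at a constant detuning $\delta_*$, then
\begin{equation}
|u(r,t)-u_*|\le e^{-\gamma_0t}+\int_0^t e^{-\gamma_0(t-t')}|\delta(r,t')-\delta_*|\,dt' .
\label{eq:track}
\end{equation}
The detunings of all solutions are equicontinuous in $(r,t)$. By compactness and uniqueness, weak$^*$ convergence of initial data therefore implies locally uniform convergence of $\delta$.

Uniform fixed points obey $n=g(\Delta-Un)$, where
\begin{equation}
g(\delta)=\frac{\nmax w^2}{w^2+\delta^2},\qquad w^2=\Gamma^2+\frac{\Omega^2\Gamma}{\gamma},
\end{equation}
and $\nmax=(1-\Gamma^2/w^2)/2$. Their coherences are $y=\gamma n/\Omega$ and $x=\delta y/\Gamma$.

We focus on the region $\Delta>U\nmax$, which contains the entire Ising case because $\nmax<1/2$. Let $\delta_0(n)=w\sqrt{\nmax/n-1}$ be the positive inverse of $g$. In this region, the fixed points are the stationary points of
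\begin{equation}
\Phi(n)=\Delta n-\frac U2n^2-\int_0^n\delta_0(n')\,dn'
\label{eq:Phi}
\end{equation}
on $(0,\nmax)$. Their detunings are the real roots of the cubic $(\delta-\Delta)(w^2+\delta^2)+U\nmax w^2$. A minimum of $\Phi$ is thus nondegenerate unless the root is triple. This happens only at the critical point
\begin{equation}
\Delta=\sqrt3\,w,\qquad U\nmax=\frac{8w}{3\sqrt3},
\label{eq:crit}
\end{equation}
whose fixed point $u_c$ has $\delta_c=w/\sqrt3$ and $Un_c=2\delta_c$.

\section{Droplet principle}

We call a uniform fixed point $u_*$ \emph{invasive} if it has a weak$^*$ neighborhood $\mathcal U$ such that $S_tu\to u_*$ uniformly for $u\in\mathcal U$. Such a neighborhood constrains only finitely many averages over a bounded region. The definition therefore describes a droplet that grows whatever surrounds it. Let $\rho_*$ be the single-atom state with Bloch vector $u_*$, and let $\omega_S$ be the reduced state on a set of sites $S$.

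\claim{Proposition 1}{If $u_*$ is invasive, then for every $k$
\begin{equation}
\lim_{R\to\infty}\ \sup_{\omega\ \mathrm{steady}}\ \sup_{|S|=k}\big\|\omega_S-\rho_*^{\otimes k}\big\|_1=0 .
\label{eq:main}
\end{equation}
This remains true if the parameters depend on $R$ and converge to those of $u_*$.}

We prove this by showing that a droplet inserted by hand survives forever, and that inserting it does not change long-time averages.

\subsection{Macroscopic observables}

A \emph{polynomial} $f$ on $\mathcal X$ is a finite sum of terms
\[
\int f(r_1,\dots,r_k)\,u^{\alpha_1}(r_1)\cdots u^{\alpha_k}(r_k)\,dr_1\cdots dr_k
\]
with real, compactly supported, Riemann integrable kernels. The Hermitian operator $\hat f$ is obtained by replacing $u$ with $\hat u$ and each integral with its Riemann sum over distinct sites. The derivative of $f$ along the flow (\ref{eq:bloch}) is again a polynomial, which we call $\mathsf Df$. Terms with coinciding sites have norm $O(R^{-d})$, so that
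\begin{equation}
\hat f_1\hat f_2=\widehat{f_1f_2}+o(1),\qquad \LL\hat f=\widehat{\mathsf Df}+o(1)
\label{eq:quant}
\end{equation}
in operator norm as $R\to\infty$.

As usual for macroscopic observables \cite{RW}, the sequences $\hat f$ generate a commutative C$^*$-algebra modulo null sequences. Approximating kernels by step functions shows that the linear polynomials already generate it. On a linear polynomial, a character is bounded by the limit of the largest eigenvalue. This limit is $\int\max_v f(r)\cdot v\,dr$, with $v$ in the Bloch ball. Every character is therefore the evaluation at some $u\in\mathcal X$. Consequently, inequalities on $\mathcal X$ between continuous functions of polynomials hold for the operators up to $o(1)$.

We also need a polynomial approximation to the dynamics. The map $\mathsf D$ raises the degree by at most one and multiplies the $L^1$ norm of the kernels by at most a constant times the degree. Hence, $\sum_kt^k\mathsf D^kf/k!$ converges for a time that is independent of $f$. Concatenating truncated series gives, for any polynomial $f_0$, any $\epsilon>0$, and any bounded time interval, a path $f_t$ with $|\partial_tf_t-\mathsf Df_t|\le\epsilon$. The path is continuous, piecewise smooth, and lies in a finite-dimensional space of polynomials. After adding $\epsilon t$, it satisfies
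\begin{equation}
\partial_tf_t\ge\mathsf Df_t,\qquad 0\le f_t-f_0\circ S_t\le2\epsilon t .
\label{eq:super}
\end{equation}

\subsection{Survival of a droplet}

Choose a finite sum $q$ of squares of linear polynomials vanishing at $u_*$, such that $\{q\le1\}\subset\mathcal U$. Let $q_a$, $a\in\mathbb Z$, be its translates along one axis, with an integer spacing that makes the supports disjoint. The projections
\begin{equation}
P_a=1[\hat q_a\le1],\qquad Q_a=1-P_a
\end{equation}
commute and declare block $a$ good or bad, respectively. Set $f_0=q_1+q_{-1}$. By invasiveness, there is a $\tau_0>0$ such that $f_0(S_tu)\le1/4$ whenever $t\ge\tau_0$ and $q_0(u)\le1$.

\claim{Lemma 2}{As $R\to\infty$, $\|P_0T_t(Q_0)P_0\|\to0$ uniformly in $t\ge2\tau_0$.}

We begin with a single time step. Take $f_t$ as in Eq.~(\ref{eq:super}) on $[0,2\tau_0]$, with $\epsilon$ so small that $f_t\le1/2$ on $\{q_0\le1\}$ for $t\ge\tau_0$. For an integer $m$, define
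\[
W_t=\widehat{f_t^{\,m}}+2^{-m}(1+t).
\]
Since $\mathsf D$ is a derivation and $f_t\ge0$, the power $f_t^m$ also obeys the first inequality in Eq.~(\ref{eq:super}). Moreover, $f_0^m\ge q_{\pm1}^m$, and compactness gives $f_t^m\le2^{1-m}+C_m(q_0-1)_+$ for $t\in[\tau_0,2\tau_0]$. For large $R$ and $\tau\in[\tau_0,2\tau_0]$, we thus have
\begin{equation}
\begin{gathered}
W_t\ge0,\qquad \partial_tW_t\ge\LL W_t,\qquad W_0\ge Q_{\pm1},\\
P_0W_\tau P_0\le(4+2\tau_0)2^{-m}.
\end{gathered}
\end{equation}

All these operators act within a region whose size in units of $R$ does not depend on $m$. Fix $b$ such that translates of this region by $b$ or more blocks are more than $2R$ apart. On products of such translates, $\LL$ obeys the Leibniz rule. A product $\mathcal W_t$ of translates of $W_t$ therefore satisfies $\partial_t\mathcal W_t\ge\LL\mathcal W_t$, and so $T_\tau(\mathcal W_0)\le\mathcal W_\tau$.

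Let $\Pi$ and $\Pi'$ be products of block projections. We call $(a,a\pm1)$ a \emph{failure} if $\Pi$ contains $P_a$ and $\Pi'$ contains $Q_{a\pm1}$. Among $k$ failures, at least $k/2b$ have sources $a$ that are $b$ or more blocks apart. Given $\varepsilon>0$, we choose first $m$ and then $R$ large and obtain
\begin{equation}
\|\Pi\,T_\tau(\Pi')\,\Pi\|\le\varepsilon^{k}\qquad\text{for all }k.
\label{eq:step}
\end{equation}

Next, write $t=2N\tau$ with $\tau\in[\tau_0,2\tau_0]$. The point $(j,l)\in\{0,\dots,N\}^2$ represents block $j-l$ at time $(j+l)\tau$. A coloring of this square by good and bad defines a history $\Pi_0\otimes\dots\otimes\Pi_{2N}$, where $\Pi_k$ collects the projections at time $k\tau$. To a set of colorings we assign the sum of its histories.

Histories interfere, so we estimate amplitudes. For any state $\omega_0$, complete positivity makes
\begin{equation}
\omega_0\Big(A_0^\dagger\,T_\tau\big(A_1^\dagger\cdots T_\tau(A_{2N}^\dagger B_{2N})\cdots B_1\big)B_0\Big)
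\end{equation}
a positive semidefinite form on the tensor product. It defines a seminorm. A cylinder set, which fixes some colors and leaves the others free, corresponds to a single tensor product of projections. If it prescribes $k$ failures, its seminorm is at most $\varepsilon^{k/2}$ by Eq.~(\ref{eq:step}). We need to bound the cylinder $\mathcal E$ on which $(0,0)$ is good and $(N,N)$ is bad. Its squared seminorm is $\omega_0(P_0T_t(Q_0)P_0)$.

Draw the dual edges between neighbors of different color, oriented with the good point on the right. Where four such edges meet, connect them by turning right. The corners $(0,0)$ and $(N,N)$ divide the boundary into an upper and a lower arc. On $\mathcal E$, one more path starts on the upper arc than ends there. Hence, some path runs from the upper to the lower arc, and we call such a path a contour.

Steps to the east or south cross failures and raise $j-l$ by one, while the other steps lower it by one. A contour starts at $j-l<0$ and ends at $j-l>0$. If its length is $\ell$, it thus crosses at least $\ell/2$ failures and starts within distance $\ell$ of one of the two corners. There are at most $2\ell\,3^\ell$ such contours.

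The presence of a given contour is a cylinder set, and different contours of one coloring share no edge. We expand the event that some contour is present by inclusion and exclusion, as is done for coherent noise in fault-tolerance theory \cite{AGP}. The triangle inequality gives
\begin{equation}
\|\mathcal E\|\le\exp\Big(\sum_{\ell\ge1}2\ell\,3^\ell\varepsilon^{\ell/4}\Big)-1 .
\end{equation}
This bound is independent of $N$ and $\omega_0$ and vanishes with $\varepsilon$, which proves Lemma~2.

\subsection{Nucleation}

The next statement holds at every fixed $R$. Let $\omega$ be a steady state, and write $\|A\|_\omega^2=\omega(A^\dagger A)$. For a smooth probability density $h$ supported in $[1,2]$, define the time average
\begin{equation}
X_\lambda=\lambda\int h(\lambda t)\,T_t(Q_0)\,dt .
\end{equation}
Integration by parts gives $\|\LL^kX_\lambda\|=O(\lambda^k)$.

\claim{Lemma 3}{For every local operator $B$, $\|[X_\lambda,B]\|_\omega\to0$ as $\lambda\to0$.}

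The proof builds on Frigerio's analysis of fixed points \cite{Frigerio}, but does not require a faithful state. Let $H_e=H-\frac i2\sum c^\dagger c$, and write $B'=[H_e,B]$ for local $B$. For local $A$, and hence for all $A$ in the domain of $\LL$,
\begin{align}
\LL(AB)&=\LL(A)B+iAB'+\sum_cc^\dagger A[B,c],\label{eq:r1}\\
\LL(BA)&=B\LL(A)+i[H_e^\dagger,B]A+\sum_c[c^\dagger,B]Ac,\label{eq:r2}\\
\|[A,c]\|_\omega^2&\le2\|A\|_\omega\|\LL A\| .\label{eq:r3}
\end{align}
The last line follows by applying $\omega$ to the identity $\LL(A^\dagger A)=\LL(A)^\dagger A+A^\dagger\LL(A)+\sum_c[A,c]^\dagger[A,c]$.

Consider families $A_\lambda$ for which $\|\LL^kA_\lambda\|$ stays bounded as $\lambda\to0$, for each $k\ge0$. By Eqs.~(\ref{eq:r1}) and (\ref{eq:r2}), this class is stable under multiplication by local operators. We write $A\approx0$ for such a family if $\|A_\lambda\|_\omega\to0$.

If $A\approx0$, then $BA\approx0$, and Eq.~(\ref{eq:r3}) gives $Ac\approx0$. We also have $\LL A\approx0$. Indeed, $T_t$ contracts $\|\cdot\|_\omega$, so that $\|\LL A\|_\omega\le2\|A\|_\omega/t+t\|\LL^2A\|$ for all $t>0$. Finally, Eq.~(\ref{eq:r3}) gives $[X,c]\approx0$.

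Let $\mathcal M$ consist of the local $B$ such that $[X,B]\approx0$ and such that $A\approx0$ implies $AB\approx0$. This is a unital algebra containing the jump operators. We claim that $B\in\mathcal M$ implies $B'\in\mathcal M$. The second property of $B'$ follows from Eq.~(\ref{eq:r1}). For the first, subtract Eq.~(\ref{eq:r2}) from Eq.~(\ref{eq:r1}) with $A=X$, and move $X$ to the right of $[B,c]$ and $c$. This yields
\[
0\approx iXB'+\Big(\sum_c\big(c^\dagger[B,c]-[c^\dagger,B]c\big)-i[H_e^\dagger,B]\Big)X .
\]
The same subtraction with $A=1$ shows that the bracket equals $-iB'$. Thus, $[X,B']\approx0$.

It remains to show that $\sigma_i^z\in\mathcal M$. Then $(\sigma_i^z)'=\Omega(\sigma_i^--\sigma_i^+)$ implies that $\mathcal M$ contains all local operators. For $\kappa>0$, there is nothing to prove. For $\kappa=0$, fix $i$, drop its index, and set $D=-\Delta-i\Gamma+\sum_jV_{ij}\hat n_j$. We find
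\begin{align*}
(\sigma^-)'&=\tfrac\Omega2\sigma^z-D\sigma^-,\\
Y:=(\sigma^-)''&=-\tfrac{\Omega^2}2\sigma^+-\tfrac\Omega2D\sigma^z+\big(\tfrac{\Omega^2}2+D^2-D'\big)\sigma^-,
\end{align*}
where $D'=\frac\Omega2\sum_jV_{ij}(\sigma_j^--\sigma_j^+)$. Multiplication gives
\begin{equation}
\begin{aligned}
\sigma^-Y\sigma^-&=-\tfrac{\Omega^2}2\sigma^-,\\
Y^2\sigma^-&=-\tfrac{\Omega^2}4(D^2-2D'+\Omega^2)\,\sigma^- .
\end{aligned}
\end{equation}

Let $\mathcal C$ be the set of operators $C$ on the finitely many sites $j\ne i$ with $V_{ij}\neq0$ for which $C\sigma^-\in\mathcal M$. It contains $1$ and all $\sigma_j^-$ on these sites. The first identity makes $\mathcal C$ an algebra, and the second shows that it contains $D^2-2D'$. Commuting this element with $\sigma_j^-$ gives $\hat n_j+E_j\sigma_j^-\in\mathcal C$, where $E_j$ is a polynomial in the $\hat n_l$ on the same sites.

It follows that a product of operators $\hat n_l$ and $k$ lowering operators lies in $\mathcal C$, up to such products with more than $k$ lowering operators. These products vanish once $k$ exceeds the number of sites. Downward induction in $k$ gives $D\in\mathcal C$. The formula for $(\sigma^-)'$ then gives $\sigma^z\in\mathcal M$, which proves Lemma~3.

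We can now complete the proof of Proposition~1. For large $R$, there is a unit vector $|\psi\rangle$ on block $0$ in the range of $P_0$, because $\hat q_0$ has expectation $o(1)$ in the product of the states $\rho_*$. Let $B_k=|\psi\rangle\langle k|$, where $|k\rangle$ runs through an orthonormal basis of the block. Since $\sum_kB_k^\dagger B_k=1$ and $\omega(Q_0)=\omega(X_\lambda)$, Lemma~3 gives
\begin{align}
\omega(Q_0)&=\lim_{\lambda\to0}\sum_k\omega(B_k^\dagger X_\lambda B_k)\nonumber\\
&\le\sup_{t\ge2\tau_0}\|P_0T_t(Q_0)P_0\| .
\end{align}
By Lemma~2, $\omega(Q_0)\to0$ uniformly over the steady states.

We are free to include in $q$ the term $M(\delta(0)-\delta_*)^2$ with arbitrarily large $M$. Hence, $\hat\delta_i=\Delta-\sum_jV_{ij}\hat n_j$ obeys $\|\hat\delta_i-\delta_*\|_\omega\to0$. This is uniform in $i$, since translates of steady states are steady. The equations $\omega(\LL A)=0$ for $A$ on $S$ now say that $\omega_S$ is stationary, up to $o(1)$, for $k$ independent atoms at detuning $\delta_*$. Their only steady state is $\rho_*^{\otimes k}$, which gives Eq.~(\ref{eq:main}). Converging parameters affect only the error terms in Eq.~(\ref{eq:quant}).

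\section{Free energy methods}

We now identify the invasive phase in two regimes.

\smallskip
(a) The parameters lie in a sufficiently small neighborhood of a critical point (\ref{eq:crit}). Here, $\Omega,\gamma>0$ and $\kappa\ge0$ are arbitrary, and the neighborhood may depend on $K$.

(b) The ratios $\Delta/\Gamma$, $U/\Gamma$, and $s=\Omega^2/(\gamma\Gamma)$ lie in a compact set on which $\Delta>U\nmax$. The ratio $\gamma/\Gamma$ is below a positive threshold depending on this set.

\claim{Proposition 4}{In regimes (a) and (b), if $\Phi$ has a unique global minimizer $n_*$, then the corresponding fixed point $u_*$ is invasive.}

Throughout the proof, we write
\begin{gather*}
\nu=n-n_*,\qquad k=K*\nu,\qquad \varphi(r)=e^{-\mu|r|_1},\\
G(r)=\int K(r-r')\,[\nu(r)-\nu(r')]^2\,dr' .
\end{gather*}
The rate $\mu$ is small, and $c,C>0$ now denote constants independent of $\mu$. We have $|k-\nu|\le\sqrt G$. Exchanging $r$ and $r'$ in the time derivative of $G$ gives
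\begin{equation}
\int\varphi(\nu-k)\dot\nu=\frac14\frac d{dt}\int\varphi G+O(\mu)\int\varphi|\dot\nu|\sqrt G .
\label{eq:sym}
\end{equation}

\subsection{Critical point}

The surroundings of a droplet are arbitrary, so we must first exclude persistent oscillations and patterns of large amplitude.

\claim{Lemma 5}{At a critical point, $u\equiv u_c$ is the only solution in $\mathcal X$ defined for all $t\in\mathbb R$. Moreover, for each $\eta>0$ there are a time $t_1$ and a neighborhood of the critical parameters in which all solutions obey $\sup_r|u-u_c|\le\eta$ for $t\ge t_1$.}

Set $u_*=u_c$, $\xi=\Omega(x-x_c)$, and $\upsilon=\Omega(y-y_c)=\dot\nu+\gamma\nu$. With $\Lambda=\gamma\delta_c^2/\Gamma$, the relation $Un_c=2\delta_c$ gives
\begin{align*}
\dot\xi&=-\Gamma\xi+\delta\upsilon-2\gamma\delta_ck,\\
\dot\upsilon&=-\Gamma\upsilon-\delta\xi+2\Lambda k-\Omega^2\nu .
\end{align*}
Define $\zeta=\xi+\gamma\delta_ck/\Gamma$ and $e=(\xi^2+\upsilon^2)/2+(\Gamma\gamma+\Omega^2/2)\nu^2$. The nonlinear terms cancel in $\dot e$. Using $w^2=3\delta_c^2$, we obtain the exact identity
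\begin{equation}
\dot e-2\Lambda k\dot\nu=-\Gamma(\zeta^2+\dot\nu^2)-\gamma\Lambda(3\nu^2-2\nu k-k^2).
\label{eq:ident}
\end{equation}
Since $k^2\le K*\nu^2$, the last bracket is at least $G+2(\nu^2-K*\nu^2)$.

Let $\langle f\rangle=\iint\varphi(r)e^{-\lambda|t|}f\,dr\,dt$. A solution defined for all times is determined continuously by its detuning. These solutions therefore form a translation-invariant family that is compact under locally uniform convergence. Choose one that maximizes $\langle\nu^2\rangle$. Comparison with its translates in space and time shows that
\begin{equation}
\langle K*\nu^2\rangle\le\langle\nu^2\rangle,\qquad\langle\nu\dot\nu\rangle=0 .
\label{eq:max}
\end{equation}

Put $\Theta=\zeta^2+\dot\nu^2+G$. Both $\xi+\gamma\delta_c\nu/\Gamma$ and $\upsilon-\gamma\nu$ are $O(\sqrt\Theta)$, so $e$ equals a multiple of $\nu^2$ up to $O(|\nu|\sqrt\Theta+\Theta)$. We apply $\langle\cdot\rangle$ to Eq.~(\ref{eq:ident}), use Eqs.~(\ref{eq:sym}) and (\ref{eq:max}), and integrate by parts in time. The result is
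\[
\langle\Theta\rangle\le C(\mu+\lambda)\langle\Theta\rangle+C\lambda\langle\nu^2\rangle^{1/2}\langle\Theta\rangle^{1/2}.
\]
For small $\mu$ and $\lambda$, this gives $\langle\Theta\rangle\le C\lambda^2\langle\nu^2\rangle$.

The equation for $\xi$ can also be written as
\[
\dot\xi=-\Gamma\zeta+\delta\dot\nu+\gamma\delta_c(\nu-k)-\gamma Uk\nu .
\]
Thus, $\gamma U\nu^2=-\partial_t(\xi+\gamma\delta_c\nu/\Gamma)+O(\sqrt\Theta)$, and another integration by parts yields
\[
\langle\nu^2\rangle\le C\langle\sqrt\Theta\rangle\le C\langle1\rangle^{1/2}\langle\Theta\rangle^{1/2}.
\]
As $\langle1\rangle=O(\mu^{-d}\lambda^{-1})$, we conclude that $\langle\nu^2\rangle\le C\mu^{-d}\lambda$. This bound on the maximum holds for every member of the family. Letting $\lambda\to0$ at fixed $\mu$ gives $\nu\equiv0$, and then $u\equiv u_c$ by Eq.~(\ref{eq:track}).

If the second assertion failed, there would be violations at times tending to infinity, with parameters tending to the critical ones. Translating them to the origin and passing to a limit would give a critical solution for all times with $|u(0,0)-u_c|\ge\eta$. This proves Lemma~5, and with it Proposition~4 at the critical point itself. From now on, we may assume $\Phi''(n_*)>0$.

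\subsection{Dissipation inequality}

The force conjugate to the density is
\begin{equation}
F=\delta-\delta_0(n)=\Phi'(n)+U(\nu-k).
\label{eq:force}
\end{equation}
Because of the coherences, $F\dot n$ has no definite sign. We compensate for this by a kinetic term.

\claim{Lemma 6}{In regimes (a) and (b), there are a time $t_1$ and a compact interval $I\subset(0,\nmax)$ such that all solutions have $n\in I$ for $t\ge t_1$. For these times, there are densities $\mathcal K,\mathcal D\ge0$ with
\begin{gather}
\dot{\mathcal K}+F\dot n\le-\mathcal D+\tfrac12K*\mathcal D,\label{eq:diss}\\
\mathcal K+\dot n^2+F^2\le C\mathcal D,\qquad \mathcal K\le C(|u-u_*|^2+k^2).\nonumber
\end{gather}}

In regime (a), set $\chi(n)=\gamma n\delta_0(n)/\Gamma$, $a=\dot n$, and $b=\Omega x-\chi$. Equations~(\ref{eq:bloch}) become
\begin{align*}
\dot a&=-(\Gamma+\gamma)a-\delta b-\chi F,\\
\dot b&=-\Gamma b+\gamma nF+(\delta-\chi')a,\\
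\dot F&=-UK*a-\delta_0'a,
\end{align*}
where primes now denote derivatives with respect to $n$. By Lemma~5, the coefficients are within $O(\eta)$ of their critical values. Put $p=\delta_cb+\Gamma a$ and use $\delta_0\chi'=\gamma(\delta_0^2-w^2)/2\Gamma$. Up to errors $O(\eta)(|a|+|p|+|F|)$, we find
\begin{equation}
\dot a=-\gamma a-p-\chi_cF,\qquad \dot p=-2\Gamma p+\Omega_1^2a,
\end{equation}
with $\Omega_1^2=\kappa(\delta_c^2+\Gamma^2)/\Gamma+\Omega^2/2>0$. We define
\begin{equation}
\mathcal K=\frac{(a+\theta F)^2+p^2/\Omega_1^2}{2\chi_c}.
\end{equation}
For $0<\theta<1$, Young's inequality gives
\begin{align*}
\dot{\mathcal K}+Fa\le{}&-\frac{\gamma a^2+2\Gamma p^2/\Omega_1^2}{\chi_c}-\frac\theta2F^2\\
&+C\theta(a^2+p^2+K*a^2)+C\eta(a^2+p^2+F^2).
\end{align*}
Choosing first $\theta$ and then $\eta$ small yields Eq.~(\ref{eq:diss}) with $\mathcal D=c(a^2+p^2)+\theta F^2/4$. The other bounds hold because $a$, $p$, and $F$ are Lipschitz functions of $(u,k)$ that vanish at $(u_*,0)$.

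In regime (b), we set $\Gamma=1$ and introduce
\[
Z=\frac\Omega\gamma(y+ix)-\frac{s(1/2-n)}{1-i\delta}.
\]
With constants independent of $\gamma$,
\begin{align*}
\dot Z&=-(1-i\delta)Z+O(|\dot n|+K*|\dot n|),\\
\dot n&=\gamma\,\frac{w^2+\delta^2}{1+\delta^2}\,[g(\delta)-n]+\gamma\,\mathrm{Re}\,Z .
\end{align*}
For small $\gamma$, these equations imply $|Z|\le C\gamma$ after a transient that is uniform in the initial data. After a further transient, $n\le\nmax+C\gamma$, and hence $\delta\ge(\Delta-U\nmax)/2$. The second equation then confines $n$ to a compact interval $I\subset(0,\nmax)$ that is independent of $\gamma$.

In this range, $g(\delta)-n=g(\delta)-g(\delta_0(n))$ equals $-F$ times a factor between two positive constants. With $\mathcal K=|Z|^2$ and $\mathcal D=|Z|^2+c\gamma F^2$, we obtain
\[
\dot{\mathcal K}+F\dot n\le-2\mathcal D+C\sqrt\gamma\,(\mathcal D+K*\mathcal D).
\]
This gives Eq.~(\ref{eq:diss}) for small $\gamma$. The other bounds, whose constants may depend on $\gamma$, follow as before. Lemma~6 is proved.

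\subsection{Growth of a droplet}

We next show that the force cannot vanish on the surface of a large droplet.

\claim{Lemma 7}{For small $\mu$, every profile with values in $I$ and $\int\varphi\nu^2\le1$ satisfies $\int\varphi F^2\ge c\mu\int\varphi\nu^2$.}

The function $N(v)=g(\Delta-Uv)$ is strictly increasing on $[0,\nmax]$. The difference $N(v)-v$ has the sign of $-\Phi'(v)$, and $N'(n_*)<1$. We first prove a rigidity statement: there are $\eta,\ell>0$ such that a solution of $n=N(K*n)$ with $|k|\le\eta$ on the ball $B_\ell$ equals $n_*$ everywhere. The argument uses a compactly supported subsolution, as in Ref.~\cite{AW}.

A solution is continuous and obeys $\sup n\le N(\sup n)$ and $\inf n\ge N(\inf n)$. It thus lies between the extreme fixed points of $N$, and we are done if these coincide. Otherwise, $n_*$ is one of them. Suppose it is the largest; the other case follows by reversing the order. Let $n_1$ be the smallest fixed point and $n_2\ge n_1$ the largest one below $n_*$. Then $\Phi\ge\Phi(n_1)$ on $[n_1,n_2]$.

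Pick $\bar n\in(n_2,n_*)$ with $\Phi(\bar n)<\Phi(n_1)$. We minimize
\[
\int\Big(\Phi(\psi)-\Phi(n_1)+\frac U4G[\psi]\Big)
\]
over profiles $n_1\le\psi\le\bar n$ that equal $n_1$ outside $B_{\ell-1}$. A minimizer exists, because $\Phi(\psi)+U\psi^2/2$ is convex and the remaining convolution term is weakly continuous. For large $\ell$, the minimum is negative, since filling the ball with $\bar n$ gains a volume term at a surface cost. The minimizer therefore exceeds $n_2$ on a set of positive measure.

Varying the minimizer downward gives $\psi\le N(K*\psi)$ where $\psi>n_1$, and this inequality is trivial elsewhere. The continuous function $\tilde\psi=N(K*\psi)$ consequently satisfies
\[
\tilde\psi\le N(K*\tilde\psi),\qquad n_2<\max\tilde\psi\le N(\bar n),
\]
and it equals $n_1$ outside $B_\ell$. For $\eta\le n_*-\bar n$, our solution obeys $n\ge\tilde\psi$.

Suppose that $n$ lies above a translate of $\tilde\psi$ and touches it. As $K$ is positive near the origin, the contact set is open as well as closed, so the two functions coincide. Then $n$ also touches the constant $n_1$, and the same argument gives $n\equiv n_1$, a contradiction. The set of translations that keep $\tilde\psi$ below $n$ is thus open and closed. It follows that $\inf n\ge\max\tilde\psi>n_2$. Together with $\inf n\ge N(\inf n)$, this forces $n\equiv n_*$.

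For a general profile, the residual $\varrho=n-N(K*n)$ obeys $|\varrho|\le C|F|$. Take $\ell\ge\sqrt d$, and reduce $\eta$ so that $|N(n_*+k)-n_*|\le\vartheta|k|$ for $|k|\le\eta$, with some $\vartheta<1$. Call $j\in\mathbb Z^d$ \emph{exterior} if $|k|>\eta$ somewhere on $j+B_\ell$. Outside the unit cubes of exterior points, $|\nu|\le|\varrho|+\vartheta K*|\nu|$. For small $\mu$, this implies
\begin{equation}
\int\varphi\nu^2\le C\int\varphi\varrho^2+C\sum_{j\ \mathrm{exterior}}\varphi(j).
\label{eq:ext}
\end{equation}

Each exterior point has $\int_{j+B_{\ell+1}}\nu^2\ge c$. The sum in Eq.~(\ref{eq:ext}) is therefore at most $C$, which is less than half of $\sum_j\varphi(j)\sim\mu^{-d}$. For independent points $J,J'\in\mathbb Z^d$ with law proportional to $\varphi$, any bounded $f$ satisfies
\[
\mathbb E|f(J)-f(J')|\le\frac C\mu\sum_{l=1}^d\mathbb E|f(J+e_l)-f(J)| .
\]
For $d=1$, this follows by telescoping $f(J)-f(0)$ and summing the geometric tail. For general $d$, one exchanges one coordinate at a time. Applied to the indicator of the exterior, it gives
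\begin{equation}
\sum_{j\ \mathrm{exterior}}\varphi(j)\le\frac C\mu\sum_{j\in\partial}\varphi(j),
\label{eq:iso}
\end{equation}
where $\partial$ is the set of non-exterior points with an exterior neighbor.

Finally, there is an $\ell'$ such that $\int_{j+B_{\ell'}}\varrho^2\ge1/\ell'$ for all profiles and all $j\in\partial$. Otherwise, translated counterexamples would have a weak$^*$ limit that solves $n=N(K*n)$, with $k$ converging locally uniformly. Rigidity would give $k\equiv0$ in the limit, contradicting the exterior neighbor. Hence, $\sum_{j\in\partial}\varphi(j)\le C\int\varphi\varrho^2$. With Eqs.~(\ref{eq:ext}) and (\ref{eq:iso}), this proves Lemma~7.

To finish the proof of Proposition~4, we use a localized free energy, a device known from fronts in gradient systems \cite{Risler},
\begin{equation}
E=\int\varphi\Big(\Phi(n)-\Phi(n_*)+\frac U4G+\mathcal K\Big).
\end{equation}
Since the minimum is unique and nondegenerate,
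\[
c\int\varphi\nu^2\le E\le C\int\varphi(\nu^2+\mathcal D).
\]
For $t\ge t_1$, Eqs.~(\ref{eq:sym}), (\ref{eq:force}), and (\ref{eq:diss}) and Young's inequality give
\begin{equation}
\dot E\le-\frac14\int\varphi\mathcal D+C\mu^2\int\varphi\nu^2 .
\end{equation}
If $E$ is small, Lemma~7 applies. The dissipation is then at least of order $\mu\int\varphi\nu^2$, while the inflow from the surroundings carries a factor $\mu^2$. For a fixed small $\mu$, we get $\dot E\le-c\mu E$, so that $E$ stays small and decays exponentially.

By Eq.~(\ref{eq:track}) and the continuous dependence of $\delta$ on the initial data, there is a time $t_2\ge t_1$ at which $E$ is this small for all initial data in a weak$^*$ neighborhood of $u_*$. The decay of $E$ gives $\delta\to\delta_*$ locally uniformly, and Eq.~(\ref{eq:track}) gives $S_tu\to u_*$, uniformly on that neighborhood. This proves Proposition~4.

\section{Results}

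\subsection{Phase diagram}

Propositions~1 and 4 combine into our main result.

\claim{Theorem}{Fix any dimension $d\ge1$ and any kernel $K$ as above. Let the parameters lie in regime (a) or (b), and suppose that the function $\Phi$ of Eq.~(\ref{eq:Phi}) has a unique global minimizer $n_*$. Then, as $R\to\infty$, all steady states of the infinite lattice converge to the product state with density $n_*$, in the sense of Eq.~(\ref{eq:main}). The convergence is uniform on compact sets of such parameters.}

The transition therefore occurs where two minima of $\Phi$ have equal depth, i.e., where the line $n=(\Delta-\delta)/U$ cuts two equal areas from the Lorentzian $n=g(\delta)$. To solve this condition, we write the coexisting solutions as
\begin{equation}
n_\pm=\nmax\cos^2\frac{\beta\mp\alpha}2,\qquad\delta_\pm=w\tan\frac{\beta\mp\alpha}2,
\end{equation}
with $0<\alpha<\beta$. The areas are equal when the integral of $g$ from $\delta_+$ to $\delta_-$ equals the trapezoid under the chord. This means $\alpha(\cos\alpha+\cos\beta)=\sin\alpha\,(1+\cos\alpha\cos\beta)$. Together with $\Delta=\delta_\pm+Un_\pm$, we obtain
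\begin{equation}
\begin{aligned}
\cos\beta&=\frac{\sin\alpha-\alpha\cos\alpha}{\alpha-\sin\alpha\cos\alpha},\\
\frac{U\nmax}w&=\frac2{\sin\beta\,(\cos\alpha+\cos\beta)},\\
\frac\Delta w&=\frac{1+\sin^2\beta+\cos\alpha\cos\beta}{\sin\beta\,(\cos\alpha+\cos\beta)} .
\end{aligned}
\label{eq:line}
\end{equation}
This line depends neither on the dimension nor on the shape of the interaction. The limiting density jumps across it by $\nmax\sin\alpha\sin\beta$, and the critical point is reached for $\alpha\to0$, $\beta\to\pi/3$.

In the Ising case $\Delta=U/2$, Eq.~(\ref{eq:line}) gives
\begin{equation}
\frac{\Omega^2}{\gamma\Gamma}=\frac2{\cos\beta\,(\cos\alpha-\cos\beta)} .
\end{equation}
Without dephasing, the theorem covers a segment of this line starting at $\Omega=2\gamma$, $U=3\sqrt3\,\gamma$. With sufficiently strong dephasing, it covers any given compact segment.

The theorem also limits genuine bistability. Within any compact part of the two regimes, steady states whose densities differ by a fixed amount can coexist only in a layer around the line (\ref{eq:line}). The width of this layer tends to zero as $z$ grows, although the mean-field bistable region has a fixed width.

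\subsection{Comparison with the variational method}

For a flat kernel, the product-state functional of Refs.~\cite{WeimerPRL,WeimerPRA} is the trace norm of
\begin{equation}
\dot\rho_{ij}=\dot\rho\otimes\rho+\rho\otimes\dot\rho-\frac{iU}z[\tilde n\otimes\tilde n,\rho\otimes\rho].
\end{equation}
Here, $\dot\rho$ is the uniform mean-field velocity, and $\tilde n=\hat n-\mathrm{Tr}\{\rho\hat n\}$. The lattice enters only through $z$.

The functional is $O(1/z)$ at the mean-field fixed points, and a partial trace bounds it below by $\|\dot\rho\|_1$. Its minimizers thus approach fixed points, with $z\dot\rho$ bounded. Near a simple fixed point, the map $\rho\mapsto\dot\rho$ is invertible. The minimal value there is consequently $Uv/z+o(1/z)$, with
\begin{equation}
v=\min_A\big\|A\otimes\rho+\rho\otimes A-i[\tilde n\otimes\tilde n,\rho\otimes\rho]\big\|_1 ,
\end{equation}
where $A$ runs over the traceless Hermitian matrices.

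Choose a basis in which $\rho=\mathrm{diag}(p_+,p_-)$, with $p_\pm=(1\pm l)/2$, and $\hat n=(1+\sigma^z\cos\phi+\sigma^x\sin\phi)/2$. By complex conjugation and convexity, we may take $A$ imaginary. The matrix then vanishes on the singlet. On the triplet, it is $i$ times a real antisymmetric matrix with entries
\[
tp_++b,\qquad tp_--b,\qquad\tfrac14l\sin^2\phi,
\]
where $b=p_+p_-l\sin\phi\cos\phi/\sqrt2$ and $t$ is free. Its trace norm is twice the Euclidean length of these three entries. Minimizing over $t$ gives
\begin{equation}
4v^2=l^2\sin^2\phi\,\Big[\sin^2\phi+\frac{(1-l^2)^2}{1+l^2}\cos^2\phi\Big].
\end{equation}

For $\kappa=0$, a fixed point with $M=1-2n$ has $l^2\cos^2\phi=M^2$ and $l^2\sin^2\phi=2M(1-M)$. Hence,
\begin{equation}
4v^2=\frac{2M(1-M)^2}{2-M}\Big[2+\frac{M(1-M)^3}{1+2M-M^2}\Big].
\end{equation}
At the Ising critical point, $M=1/3$ and $d\ln v^2/dM=48/91>0$. Near this point, the densest fixed point therefore has the smallest $v$.

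As $z\to\infty$, the variational method thus selects the dense phase throughout the nearby bistable region. It places the jump on the spinodal where this phase first appears. On the open set between that spinodal and the line (\ref{eq:line}), our theorem shows that every steady state is dilute. There, the error of the product-state prediction does not vanish at large $z$.

\section{Summary}

We have proved that the steady states of a driven-dissipative Rydberg gas with interactions of large finite range follow an equal-area rule, near the critical point and at strong dephasing. In these regimes, this confirms the conclusion of Ref.~\cite{WeimerPRA} that the mean-field bistable region gives way to a sharp jump, and it replaces the variational estimate of the jump by its exact limiting position.

The coordination number grows through the interaction range at fixed dimension, so the theorem does not cover the nearest-neighbor square lattice. We have not estimated the size of the two regimes or the rate of convergence, and we make no claim about the behavior at finite $z$ inside the shrinking layer around the transition. Proposition~1 holds for all parameters, so extending the phase diagram to other regimes requires only a proof of invasiveness for the classical equations (\ref{eq:bloch}).

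\end{document}
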